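\documentclass[11pt,a4paper]{amsart}
\usepackage{amsmath,amssymb,amsthm,enumerate,tikz}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}

\newcommand{\Mod}{\mathrm{Mod}^*}
\newcommand{\Aut}{\mathrm{Aut}}
\newcommand{\bD}{\bar\Delta}

\title[Rigidity of the ideal triangulation graph]{A short proof of the rigidity of the ideal triangulation graph}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Korkmaz and Papadopoulos proved that the automorphism group of the ideal triangulation graph of a punctured orientable surface of Euler characteristic at most $-2$ is the extended mapping class group. We give a short proof which makes no use of the arc complex. The homeomorphism inducing a given automorphism is read off from the short cycles near a single triangulation, chosen so that its dual graph has no loops and no multiple edges. The theorem of Irmak and McCarthy on automorphisms of the arc complex, on which the original proof rests, follows as a corollary.
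\end{abstract}

\maketitle

\section{Introduction}

Let $S$ be obtained from a closed connected orientable surface of genus $g$ by removing $n\geq 1$ points, and suppose that $\chi(S)<0$. We write $\Mod(S)$ for its \emph{extended mapping class group}, which consists of all homeomorphisms of $S$ up to isotopy.

\emph{Arcs} are simple and essential, run from puncture to puncture, and are taken up to isotopy. A \emph{triangulation} is a maximal set of distinct arcs having disjoint representatives. These arcs are its \emph{edges}, and the triangles into which they cut $S$ are its \emph{faces}. Two distinct edges are \emph{adjacent} in a triangulation if they are sides of a common face.

An edge $a$ of a triangulation $\Delta$ is \emph{exchangeable} if replacing it by some other arc gives a triangulation again. This replacement is the \emph{elementary move} on $a$, and its result is denoted by $\Delta_a$. The \emph{ideal triangulation graph} $T(S)$ has the triangulations as vertices, the neighbours of $\Delta$ being the $\Delta_a$. Our purpose is to give a short proof of the following result.

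\begin{theorem}[Korkmaz and Papadopoulos \cite{KP}]\label{th:main}
Suppose that $S$ is neither a sphere with at most three punctures nor a torus with one puncture, that is, $\chi(S)\leq -2$. Then the action of $\Mod(S)$ on $T(S)$ gives an isomorphism $\Mod(S)\to\Aut(T(S))$.
\end{theorem}

The proof in \cite{KP} turns an automorphism of $T(S)$ into an automorphism of the arc complex $A(S)$, whose simplices are the nonempty subsets of triangulations. For this one has to compare all the triangulations containing a given arc, using the connectedness of the triangulation graph of the cut surface and rerouting paths along which the arc ceases to be exchangeable. The homeomorphism is then supplied by the theorem of Irmak and McCarthy \cite{IM}, whose proof examines the various ways in which faces can be folded or glued to one another. Aramayona, Koberda and Parlier \cite{AKP} extended Theorem~\ref{th:main} to injective maps, for surfaces of large enough complexity. They too conclude by means of the rigidity of the arc complex.

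We never define a map on the set of all arcs. We choose one triangulation $\Delta$ whose dual graph has no loops and no multiple edges. The cycles of length four in $T(S)$ tell which edges are adjacent, both in $\Delta$ and after one move. Comparing the two answers gives the faces of $\Delta$ and the way they are glued, and hence a homeomorphism. Neither folded faces nor surfaces of low complexity need a separate argument in this reconstruction.

The new step is this reconstruction, which occupies Section~\ref{sec:proof}. Section~\ref{sec:cycles} reproves known facts. Cycles of length four and five were described in \cite{KP}. Lemmas~\ref{lem:next} and~\ref{lem:cycles} are contained in Shinkle's work \cite[Section 3]{Shinkle}, although our proof of the first is shorter, and the argument for Lemma~\ref{lem:rigid} is hers \cite[Section 4]{Shinkle}. The general plan of realizing a map on one triangulation and then propagating along elementary moves is that of Irmak and McCarthy \cite{IM}, after Ivanov \cite{Ivanov}. Loops near a vertex were used in a related way by Chang and Zhu \cite{CZ}, for exchange graphs of cluster algebras.

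We use only the following standard facts; see \cite[Sections 2 and 3]{FST} and \cite[Chapters 1 and 2]{FM}.

\begin{enumerate}[(F1)]
\item Fix a complete hyperbolic metric of finite area on $S$. Each arc has a unique geodesic representative. Two distinct arcs have disjoint representatives if and only if their geodesics are disjoint; otherwise we say that they \emph{cross}. The triangulations are exactly the systems of arcs that cut $S$ into triangles. Each has $N=-3\chi(S)$ edges and $-2\chi(S)$ faces.

\item An edge $a$ is exchangeable if and only if it lies on two different faces. These faces then form the \emph{quadrilateral of $a$}, some of whose sides may coincide in $S$. The only possible replacement for $a$ is the other diagonal $a'$ of this quadrilateral, and $a'$ crosses $a$.

\item The graph $T(S)$ is connected \cite{Hatcher}.

\item (Alexander method.) A homeomorphism fixing the isotopy class of each edge of a triangulation is isotopic to one that maps each edge to itself. If the latter also preserves each face and the direction of each edge, then it is isotopic to the identity.
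\end{enumerate}

The hypothesis $\chi(S)\leq -2$ says that a triangulation has at least four faces. It enters only in Lemmas~\ref{lem:rigid} and~\ref{lem:simple}, and it cannot be dropped. On the sphere with three punctures a reflection acts trivially on $T(S)$, and on the torus with one puncture $T(S)$ is a trivalent tree, which has uncountably many automorphisms \cite{KP}.

Since the arc complex plays no part in our proof, the implication used in \cite{KP} can now be reversed.

\begin{corollary}[Irmak and McCarthy \cite{IM}]
If $\chi(S)\leq -2$, the natural map $\Mod(S)\to\Aut(A(S))$ is an isomorphism.
\end{corollary}

\begin{proof}
An automorphism of $A(S)$ induces one of $T(S)$. By Theorem~\ref{th:main}, it is enough to see that if it fixes every triangulation, then it fixes every arc $a$. Take a triangulation containing $a$. If $a$ lies twice on one face, the move on the third side of that face makes $a$ exchangeable. So $\{a\}=\Delta\setminus\Delta_a$ for some $\Delta$, and $a$ is fixed.
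\end{proof}

\section{Short cycles in $T(S)$}\label{sec:cycles}

From now on $\chi(S)\leq -2$. A \emph{square} is a simple closed path of length four in $T(S)$, a \emph{pentagon} is one of length five, and a \emph{short cycle} is either of these. In the next two lemmas, $a$ and $b$ are distinct exchangeable edges of a triangulation $\Delta$, and $a'$ and $b'$ are their replacements in $\Delta_a$ and $\Delta_b$.

\begin{lemma}\label{lem:next}
If $\Delta_b,\Delta,\Delta_a,\Theta$ are consecutive vertices of a short cycle, then $b$ is exchangeable in $\Delta_a$ and $\Theta=(\Delta_a)_b$. Consequently, a path of length two lies on at most one short cycle.
\end{lemma}

\begin{proof}
The triangulation $\Theta$ is obtained from $\Delta_a$ by replacing an edge $c$ with an arc $c'$, and $c\neq a'$ because $\Theta\neq\Delta$. Suppose that $c\neq b$. Then $\Theta$ has three distinct edges $a',b,c'$, which cross the edges $a,b',c$ of $\Delta_b$ respectively. None of the three belongs to $\Delta_b$, so at least three moves are needed to get from $\Theta$ to $\Delta_b$. The rest of the cycle does this in at most two, a contradiction.

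Thus three consecutive vertices of a short cycle determine the next one, and so determine the whole cycle.
\end{proof}

\begin{lemma}\label{lem:cycles}
The path $\Delta_b,\Delta,\Delta_a$ lies on a square if and only if $a$ and $b$ are not adjacent in $\Delta$. If $a$ and $b$ have exactly one face in common, it lies on a pentagon.
\end{lemma}

\begin{proof}
If $a$ and $b$ have no common face, the two moves commute and give a square. If they have exactly one, then the three faces on which they lie form a five-sided polygon with diagonals $a$ and $b$, whose interior is embedded in $S$. The five triangulations of this polygon give a pentagon.

Now suppose that the path lies on a square. Lemma~\ref{lem:next}, applied in both directions, shows that the fourth vertex is $(\Delta_a)_b=(\Delta_b)_a$, which contains both $a'$ and $b'$. If $a$ and $b$ had a common face, the geodesic $a'$ would run through it from the side $a$ to the opposite vertex, and $b'$ from the side $b$ to the opposite vertex. Then $a'$ and $b'$ would cross, which is impossible.
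\end{proof}

\begin{lemma}\label{lem:rigid}
An automorphism $f$ of $T(S)$ that fixes a vertex and all its neighbours is the identity.
\end{lemma}

\begin{proof}
Suppose that $f$ fixes $\Gamma$ and all its neighbours, and let $\Delta$ be one of these neighbours, say $\Gamma=\Delta_a$. By (F3), it suffices to show that $f$ fixes all the neighbours of $\Delta$.

Let $b\neq a$ be an exchangeable edge of $\Delta$ having at most one face in common with $a$. By Lemma~\ref{lem:cycles}, the path $\Delta_b,\Delta,\Gamma$ lies on a short cycle. Three consecutive vertices of this cycle are fixed, namely $\Gamma$ and the two next to it. By Lemma~\ref{lem:next}, the whole cycle is fixed pointwise, so $f(\Delta_b)=\Delta_b$.

At most one edge $b\neq a$ has two faces in common with $a$. Indeed, otherwise the two faces on $a$ would be glued along all three sides and would make up the whole of $S$, whereas there are at least four faces. So $f$ permutes the neighbours of $\Delta$ and fixes all but at most one of them. It therefore fixes them all.
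\end{proof}

\section{Proof of Theorem \ref{th:main}}\label{sec:proof}

Call a triangulation \emph{simple} if its dual graph has no loops and no multiple edges. Equivalently, every edge is exchangeable and is adjacent to four different edges. In a simple triangulation, two distinct edges have at most one face in common, and we write $abc$ for the face with sides $a,b,c$.

\begin{lemma}\label{lem:simple}
The surface $S$ has a simple triangulation.
\end{lemma}

\begin{proof}
Adding a puncture inside a face and joining it to the three corners replaces a vertex of the dual graph by a $3$-cycle. This preserves simplicity. The sphere with three punctures and the torus with one puncture each have a triangulation whose dual graph consists of two vertices joined three times, and the same operation turns this graph into the complete graph $K_4$. This settles the case $g\leq 1$, and leaves only $g\geq 2$, $n=1$.

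In that case, form $S$ by identifying opposite sides of a $4g$-gon with its vertices removed. The diagonals from one vertex cut the polygon into faces $t_1,\dots,t_{4g-2}$, numbered in order. In the dual graph, the diagonals join $t_i$ to $t_{i+1}$. The sides join $t_1$ to $t_{2g}$, $t_{2g-1}$ to $t_{4g-2}$, and $t_i$ to $t_{i+2g}$ for $1\leq i\leq 2g-2$. As $g\geq 2$, there is no loop and no repeated pair.
\end{proof}

Fix a simple triangulation $\Delta$. Let $f$ be an automorphism of $T(S)$, and put $\bD=f(\Delta)$. Since $\Delta$ has $N$ neighbours, so has $\bD$. Hence all the edges of $\bD$ are exchangeable, and the formula
\[
f(\Delta_a)=\bD_{\bar a}
\]
defines a bijection $a\mapsto\bar a$ from the edges of $\Delta$ to those of $\bD$.

\begin{proposition}\label{prop:adjacent}
Let $x$ and $y$ be distinct edges of $\Delta$.
\begin{enumerate}[\rm (i)]
\item They are adjacent in $\Delta$ if and only if $\bar x$ and $\bar y$ are adjacent in $\bD$. In particular, $\bD$ is simple.
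\item If $a$ is a third edge of $\Delta$, then $x$ and $y$ are adjacent in $\Delta_a$ if and only if $\bar x$ and $\bar y$ are adjacent in $\bD_{\bar a}$.
\end{enumerate}
\end{proposition}

\begin{proof}
Since $f$ and $f^{-1}$ preserve squares, (i) follows from Lemma~\ref{lem:cycles}. As $\Delta$ is simple, that lemma also puts $\Delta_x,\Delta,\Delta_a$ on a short cycle. Applying Lemma~\ref{lem:next} to this cycle and to its image, we find that $x$ is exchangeable in $\Delta_a$, that $\bar x$ is exchangeable in $\bD_{\bar a}$, and that
\[
f\big((\Delta_a)_x\big)=(\bD_{\bar a})_{\bar x}.
\]
The same holds for $y$. So (ii) follows from Lemma~\ref{lem:cycles}, applied at $\Delta_a$ and at $\bD_{\bar a}$.
\end{proof}

\begin{figure}[ht]
\centering
\begin{tikzpicture}[scale=1.1]
\foreach \s in {0,4}{
 \draw (\s-1,0)--(\s,1)--(\s+1,0)--(\s,-1)--cycle;
 \node at (\s-0.68,-0.68){$b$};
 \node at (\s-0.68,0.68){$c$};
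 \node at (\s+0.68,0.68){$d$};
 \node at (\s+0.68,-0.68){$e$};}
\draw (0,-1)--(0,1) node[midway,right]{$a$};
\draw (3,0)--(5,0) node[midway,above]{$a'$};
\draw[->] (1.6,0)--(2.4,0);
\end{tikzpicture}
\caption{The move on $a$ replaces the faces $abc$ and $ade$ by $a'cd$ and $a'eb$, and changes no other face.}
\label{fig:move}
\end{figure}

\begin{proposition}\label{prop:homeo}
There is a homeomorphism $h$ of $S$ with $h(a)=\bar a$ for every edge $a$ of $\Delta$.
\end{proposition}

\begin{proof}
Let $a$ be an edge of $\Delta$, lying on the faces $abc$ and $ade$ as in Figure~\ref{fig:move}. The edges $b,c,d,e$ are distinct, because $\Delta$ is simple.

\smallskip
\noindent\textbf{Step 1: faces.} The only face of $\Delta$ containing both $b$ and $c$ is $abc$, so these edges are adjacent in $\Delta$ but not in $\Delta_a$. By Proposition~\ref{prop:adjacent}, $\bar b$ and $\bar c$ lie on a face of $\bD$ that is destroyed by the move on $\bar a$. The third side of that face must be $\bar a$. Thus $abc\mapsto\bar a\bar b\bar c$ sends faces of $\Delta$ to faces of $\bD$. This map is injective, hence bijective.

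\smallskip
\noindent\textbf{Step 2: gluing.} There are two ways to glue $abc$ to $ade$ along $a$. For either choice of $y\in\{d,e\}$, they are distinguished by whether $c$ and $y$ are consecutive sides of the resulting quadrilateral. The second face on $c$ is not $ade$, so it cannot contain both $d$ and $e$. We may therefore choose $y$ not adjacent to $c$ in $\Delta$. Then only a new face can make $c$ and $y$ adjacent in $\Delta_a$, and so
\[
\text{$c$ and $y$ are consecutive sides}
\iff
\text{$c$ and $y$ are adjacent in $\Delta_a$}.
\]
By Proposition~\ref{prop:adjacent}(i), $\bar c$ and $\bar y$ are not adjacent in $\bD$, so the same criterion applies to them in the quadrilateral of $\bar a$. By Proposition~\ref{prop:adjacent}(ii), it gives the same answer. Hence $\bar a\bar b\bar c$ is glued to $\bar a\bar d\bar e$ along $\bar a$ in the same way as $abc$ is glued to $ade$ along $a$.

\smallskip
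Now model the faces of $\Delta$ and of $\bD$ on a Euclidean equilateral triangle with its vertices removed, so that sides are glued by isometries. Map each face $abc$ to $\bar a\bar b\bar c$ by the unique isometry taking $a,b,c$ to $\bar a,\bar b,\bar c$. By Step~2 these maps agree along every edge, and by Step~1 they fit together into a homeomorphism $h$ of $S$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{th:main}]
Let $f\in\Aut(T(S))$, and let $h$ be given by Proposition~\ref{prop:homeo}. Then $h(\Delta)=f(\Delta)$, and $h(\Delta_a)=\bD_{\bar a}=f(\Delta_a)$ for every edge $a$ of $\Delta$. By Lemma~\ref{lem:rigid}, $h^{-1}f$ is the identity of $T(S)$. This proves surjectivity.

Suppose next that a homeomorphism $h$ acts trivially on $T(S)$. It fixes the isotopy class of each edge $a$ of $\Delta$, since $\{a\}=\Delta\setminus\Delta_a$. By (F4), we may assume that it maps each edge to itself. A face of $\Delta$ is determined by its three distinct sides, so $h$ preserves each face, each corner of each face, and hence the direction of each edge. By (F4) again, $h$ is isotopic to the identity. This proves injectivity.
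\end{proof}

\end{document}
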